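\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Es}{\mathbb{E}^*}
\newcommand{\Ps}{\mathbb{P}^*}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lambda_c}
\newcommand{\lo}{\lambda_{\sf opt}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newcommand{\hS}{\widehat S}

\title{Biased random walks on trees with leaves:\\ optimal bias and unimodality of the speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
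The $\la$-biased random walk on a rooted tree moves to the parent of the current node with weight $\la$, and to each child with weight $1$. On a supercritical Galton--Watson tree with leaves, with offspring generating function $f$, mean $m$ and extinction probability $q$, its speed is positive for $f'(q)<\la<m$. The speed is conjectured to be a unimodal function of $\la$.

We prove this conjecture for all offspring laws for which $f'(q)$ is smaller than a universal constant. These include percolation clusters of regular trees, and Poisson and geometric trees, when the mean is large. We also solve, for all laws, the problem of how far the increasing phase can extend: the speed is always strictly decreasing on $[1+\sqrt2,m)$, and the constant $1+\sqrt2$ is optimal. In particular, the fastest walk may be one that is biased towards the root. The main tool is an exact formula for the derivative of the speed, which comes from two symmetries of a random multicontinuous fraction.
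\end{abstract}

\section{Introduction}

Let $T$ be a locally finite rooted tree and let $\la>0$. From a node with $k$ children, the $\la$-biased random walk $(X_n,n\geq0)$ jumps to the parent with probability $\la/(\la+k)$, and to each child with probability $1/(\la+k)$. In this paper $T$ is a Galton--Watson tree with offspring law $(p_k,k\geq0)$, generating function $f$ and mean $m\in(1,\infty)$. We assume that $T$ can have leaves, that is $p_0>0$, so that the extinction probability $q$ belongs to $(0,1)$. We set
\[\lc:=f'(q)\in(0,1).\]
On the event of survival, the walk is transient for $\la<m$ (Lyons \cite{L90}), and $|X_n|/n$ converges a.s.\ to a constant $v(\la)$. This speed is positive for $\lc<\la<m$ and is zero for $\la\leq\lc$ (Lyons, Pemantle \& Peres \cite{LPP96}).

Two effects compete. Lowering $\la$ pushes the walk away from the root, but it also pushes it to the bottom of finite subtrees, where time is lost. The speed is expected to be unimodal: it should increase up to a single optimal bias, and decrease afterwards (see the survey of Ben Arous \& Fribergh \cite{BF}). As far as we know, this has not been proved for any supercritical offspring law with leaves.

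Our starting point is the point of view of Fredes \& Marckert \cite{FM}, who study Markov chains on trees by exact formulas, and in particular by the expansion of Green functions as multicontinuous fractions. The speed is a functional of such a fraction. We show that its derivative has a short exact expression, and we draw two consequences.
\begin{itemize}
\item For every offspring law, $v$ is strictly decreasing on $[1+\sqrt2,m)$, and $1+\sqrt2$ cannot be replaced by a smaller number.
\item There is a universal $\varepsilon_0>0$ such that $v$ is unimodal on the whole of $(\lc,m)$ whenever $\lc\leq\varepsilon_0$.
\end{itemize}
We do not prove the unimodality conjecture in full: the case $\lc>\varepsilon_0$ remains open.

\subsection{Content of the paper}

Section \ref{sec:warm} explains on a simple family of trees where $1+\sqrt2$ comes from. Sections \ref{sec:form} and \ref{sec:speed} fix the notation and recall A\"{\i}d\'ekon's formula for the speed. The two main results, Theorems \ref{theo:A} and \ref{theo:B}, are stated in Section \ref{sec:main}.

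In Section \ref{sec:der}, we prove that the escape probability is a smooth function of the bias, compute the derivative of the speed (Proposition \ref{pro:der}), and obtain the threshold $1+\sqrt2$. Section \ref{sec:uni} is devoted to unimodality. In Section \ref{sec:ex}, we locate the optimal bias in several examples, the first of which shows that the threshold is sharp.

\subsection{Warmup with leaves, pipes and hubs}\label{sec:warm}

Suppose that a node has one child with a small probability $\epsilon$, and otherwise has either no child or a huge number of children. The walk almost never backtracks from a node of the last kind, so the bias is felt only at the nodes with one child. To first order in $\epsilon$, one finds
\[(1-q)\,\frac{1+v}{2v}\approx 1+\epsilon\left[(1+q)\frac{\la}{\la+1}+q\Big(\frac1\la-1\Big)\right].\]
The first term in the bracket is the price of stepping back, and the second comes from the time spent in dead ends. The bracket is minimal when $(1+1/\la)^2=1+1/q$. The solution is larger than $1$ as soon as $q>1/3$, and it tends to $1+\sqrt2$ as $q\to1$. This computation is made rigorous in Example \ref{ex:hub}. Theorem \ref{theo:A} says that no offspring law does better.

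\subsection{Tree formalism}\label{sec:form}

We give the root an artificial parent, at which the walk is reflected. Let $\beta=\beta(\la)$ be the probability, given $T$, that the walk started at the root never visits this parent, and let $\alpha=1-\beta$. For $\la<m$, a.s.\ $\beta>0$ if and only if $T$ is infinite. Denote by $\nu$ the number of children of the root, and by $\beta_1,\dots,\beta_\nu$ the escape probabilities of their subtrees. The Markov property gives
\begin{equation}\label{eq:rec}
\beta=\frac{S}{\la+S},\qquad \alpha=\frac{\la}{\la+\nu-\sum_{i=1}^\nu\alpha_i},\qquad\text{where } S:=\sum_{i=1}^{\nu}\beta_i .
\end{equation}
Iterating the second formula expands $\alpha$ as a multicontinuous fraction, in the sense of \cite[Section 5.1]{FM}.

\paragraph{Conventions.} Throughout the paper:\\
$(i)$ $a:=\la-1$, and $\la\in(\lc,m)$ unless otherwise stated.\\
$(ii)$ An index $i\geq1$ refers to the subtree of the $i$th child of the root. The index $0$ refers to an independent copy $T_0$ of $T$. We set $\Delta:=a+\beta_0+S$.\\
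$(iii)$ A prime denotes $\partial_\la$, and a dot denotes $-\partial_\la$. We set $\hS:=S+a\dot S$.\\
$(iv)$ A fraction whose numerator vanishes is zero.\\
$(v)$ The letters $c,C$ denote positive constants which may change from line to line.

\paragraph{The backbone.} The nodes with infinitely many descendants form the backbone of $T$, and $\beta$ depends only on it. Conditionally on survival, the backbone is a Galton--Watson tree without leaves (see \cite[Section 5.7]{LP}). Its offspring variable $K$ has law
\begin{equation}\label{eq:g}
g_k=\frac{1}{1-q}\sum_{n\geq k}p_n\binom nk(1-q)^kq^{n-k},\qquad k\geq1 .
\end{equation}
We write $\Ps$ and $\Es$ when $T$ and $T_0$ are two independent trees with this offspring law. Thus $g_1=\lc$ and $\Es K=m$. Two parameters will be used constantly:
\[\theta:=\frac q{1-q},\qquad \delta:=\Es[1/K].\]
Note that $\lc\leq\delta\leq(1+\lc)/2$.

Under $\Ps$, $\beta$ is the decreasing limit of the probabilities $\beta^{[n]}$ of reaching level $n$ before the artificial parent. These are the convergents of the fraction: $\beta^{[0]}=1$, and $\beta^{[n+1]}$ is obtained from the $\beta_i^{[n]}$ by \eqref{eq:rec}. By induction they are non-increasing in $\la$ and at least $1-\la$, and so is $\beta$.

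\begin{lem}\label{lem:pipe} Under $\Ps$, set $u:=S/(a+S)$, $U:=\Es[u]$ and $W:=\Es[u\,;K\geq2]$.
\begin{itemize}
\item[$(i)$] A.s.\ $a+S>0$ and $\Delta\geq\max(S,\beta_0)$. On $\{K\geq2\}$ we have $a+S\geq S/2$, so that $W\leq2$.
\item[$(ii)$] We have $u=\la^{-L}\tilde u$, where $\Ps(L=l)=(1-\lc)\lc^l$ for $l\geq0$, and $\tilde u$ is independent of $L$ and distributed as $u$ given $K\geq2$. In particular $U=\la W/(\la-\lc)$.
\end{itemize}
\end{lem}
\begin{proof}
If $K\geq2$, then $S\geq2(1-\la)$, which gives $a+S\geq S/2>0$. If $K=1$, then $S=S_1/(\la+S_1)$, so that $a+S=\la(a+S_1)/(\la+S_1)$ and $u=u_1/\la$. Iterate down to the first node with at least two children, and call $L$ its height. The bound on $\Delta$ follows from $a+\beta_0\geq0$ and $a+S>0$.
\end{proof}

\subsection{The speed as a functional of the fraction}\label{sec:speed}

We rely on the following result of A\"{\i}d\'ekon \cite[Theorem 1.1]{A14}: if $m\in(1,\infty)$ and $\la\in(\lc,m)$, then
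\begin{equation}\label{eq:aid}
v(\la)=\frac{\E[(\nu-\la)\beta_0/\Delta]}{\E[(\nu+\la)\beta_0/\Delta]}.
\end{equation}
The denominator $\Delta$ has two symmetries. First, given $\nu$, it is a symmetric function of the i.i.d.\ variables $\beta_0,\dots,\beta_\nu$. We call this the \emph{node symmetry}. Second, when at least one of $T$ and $T_0$ is infinite,
\begin{equation}\label{eq:edge}
\frac1\Delta=\frac{\Gamma}{\la+S},\qquad\text{where }\Gamma:=\frac1{1-\alpha\alpha_0/\la},
\end{equation}
and $\Gamma$ is invariant under the exchange of $T$ and $T_0$. We call this the \emph{edge symmetry}. Set
\[N:=\E[\beta_0S/\Delta]=\E[\beta\beta_0\Gamma],\qquad D:=\E[S/\Delta]=\E[\beta\Gamma].\]
Let $N_*$ and $D_*$ be the same expectations under $\Ps$. Both are at most $1$ by Lemma \ref{lem:pipe}. Splitting according to the survival of $T_0$, we get $N=(1-q)^2N_*$ and $D=(1-q)^2(D_*+\theta U)<\infty$.

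The node symmetry gives $\E[\nu\beta_0/\Delta]=D$, and the edge symmetry gives $\la\E[\beta_0/\Delta]=\E[\alpha\beta_0\Gamma]=D-N$. Hence \eqref{eq:aid} reads $v=N/(2D-N)$, that is
\begin{equation}\label{eq:VF}
V:=\frac{2v}{1+v}=\frac ND,\qquad F:=\frac1V=\frac{D_*+\theta U}{N_*}.
\end{equation}
The variations of $v$ are those of $V$, and are opposite to those of $F$. Finally, given $S>0$, the ratio $S/\Delta$ is a decreasing function of $\beta_0$. Chebyshev's correlation inequality therefore gives
\begin{equation}\label{eq:cheb}
V\leq \E[\beta].
\end{equation}

\section{The speed: optimal bias and unimodality}\label{sec:main}

\paragraph{Related works.} The slowdown caused by a strong bias in a medium with dead ends was predicted by Barma \& Dhar \cite{BD}. The dependence of the speed on $\la$ is a main theme of the list of problems of Lyons, Pemantle \& Peres \cite{LPP97}, which is recalled in \cite{FM}.

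Most of the literature on this dependence concerns trees without leaves, for which the question is whether $v$ is decreasing. Ben Arous, Fribergh \& Sidoravicius \cite{BFS} proved it for $\la\leq1/1160$ by a coupling. A\"{\i}d\'ekon \cite{A13} reached $\la\leq1/2$, and Song, Wang \& Xiang \cite{SWX} obtained a range that grows with the minimal degree. The idea of differentiating \eqref{eq:aid} and of using the node symmetry comes from these last two works. More recently, Mandarapu \& Kunkunuru \cite{MK} extended the known range in a particular case by a computer-assisted proof, and Schwarzfischer \cite{Sch} treated high offspring laws. Bowditch \& Tokushige \cite{BT} proved that the speed is differentiable on part of its range, allowing leaves.

\subsection{The largest possible optimal bias}

\begin{theo}\label{theo:A}~
\begin{itemize}
\item[$(i)$] For every offspring law with $p_0>0$ and $m\in(1,\infty)$, the speed is $C^1$ on $(1,m)$, and
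\[v'(\la)<0\qquad\text{for all }\la\in[1+\sqrt2,m).\]
\item[$(ii)$] For every $\la\in(0,1+\sqrt2)$, there is such a law, with bounded support, for which $\lc<\la<m$ and $v'(\la)>0$.
\end{itemize}
\end{theo}

\subsection{Unimodality}

\begin{theo}\label{theo:B} There is a universal constant $\varepsilon_0>0$ such that the following holds for all offspring laws with $p_0>0$, $m\in(1,\infty)$ and $f'(q)\leq\varepsilon_0$.
\begin{itemize}
\item[$(i)$] The speed is $C^1$ on $(\lc,m)$, and there is $\lo\in(\lc,m)$ such that $v'>0$ on $(\lc,\lo)$ and $v'<0$ on $(\lo,m)$.
\item[$(ii)$] Along any sequence of laws for which $q\to0$ and $\lc\to0$,
\[\lo-\lc\sim\left(\frac{q\,\lc\;\Es[K/(K-1)\,;K\geq2]}{\Es[1/K]}\right)^{1/2}.\]
\end{itemize}
\end{theo}

\begin{rem}
The hypothesis does not force leaves to be rare. It allows $q$ to be arbitrarily close to $1$, and the values of $\lo$ for the laws it covers are dense in $(0,1+\sqrt2)$ (Example \ref{ex:hub}). No moment beyond the first is required. We have not tried to compute $\varepsilon_0$, and the proof gives a very small value.
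\end{rem}

\begin{rem}[What remains open]
For an arbitrary law, Proposition \ref{pro:small} shows that every critical point of $v$ below a universal $\la_1>0$ is a strict local maximum, and Theorem \ref{theo:A} shows that there is no critical point from $1+\sqrt2$ on. A counterexample to the conjecture would therefore have $\lc>\varepsilon_0$ and a local minimum in $(\la_1,1+\sqrt2)$.
\end{rem}

\section{The derivative of the speed}\label{sec:der}

\subsection{Regularity of the escape probability}

\begin{lem}\label{lem:reg} Let $I=[\la_-,\la_+]\subset(\lc,m)$.
\begin{itemize}
\item[$(i)$] There are $r_0\geq1$ and $\rho<1$ such that
\begin{equation}\label{eq:rho}
\frac1{\la_-}\,\Es\left[K\left(\frac{\la_+}{\la_++\beta_2(\la_+)+\dots+\beta_K(\la_+)}\right)^{r_0}\right]\leq\rho .
\end{equation}
\item[$(ii)$] A.s.\ $\beta$ is $C^\infty$ on $I$. For all $j,r\geq1$, the moment $\Es\|\beta\|_{C^j(I)}^r$ is bounded by a constant depending only on $I,r_0,\rho,j,r$.
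\item[$(iii)$] A.s.\ $\dot\beta\geq0$ and $\beta+a\dot\beta\geq0$. In particular $\hS\geq0$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ By dominated convergence, the left-hand side of \eqref{eq:rho} tends to $\lc/\la_-<1$ as $r_0\to\infty$.

$(ii)$ Fix $\la\in I$. For a functional $X$ of the tree, set
\[\|X\|_{n,r}:=\Es\big[\beta^{[n]}|X|^r\big]^{1/r},\qquad \Pi_nX:=\alpha^{[n+1]}\sum_{i=1}^K\pi_iX_i,\qquad \pi_i:=\frac{\beta_i^{[n]}}{\sum_l\beta_l^{[n]}}.\]
We have $\beta^{[n+1]}\pi_i=\alpha^{[n+1]}\beta_i^{[n]}/\la$. Moreover $\alpha^{[n+1]}\leq\la_+/(\la_++\sum_{l\neq i}\beta_l(\la_+))$, and given $K$ this bound is independent of the $i$th subtree. By Jensen's inequality, for $r\geq r_0$,
\begin{equation}\label{eq:contr}
\|\Pi_nX\|_{n+1,r}^r\leq\frac1\la\,\Es\Big[(\alpha^{[n+1]})^{r+1}\sum_i\beta_i^{[n]}|X_i|^r\Big]\leq\rho\,\|X\|_{n,r}^r .
\end{equation}
Let $Y^{n,j}$ be the $j$th derivative of $\log\beta^{[n]}$ with respect to $\log\la$. Write
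\[\log\beta^{[n+1]}=\chi\Big(\log\sum_i\beta_i^{[n]}-\log\la\Big),\qquad\chi(s):=-\log(1+e^{-s}).\]
At the point considered, $\chi'=\alpha^{[n+1]}$, and each higher derivative of $\chi$ is bounded by a constant times $\alpha^{[n+1]}$. The $j$th derivative of $\log\sum_i\beta_i^{[n]}$ is $\sum_i\pi_iY_i^{n,j}$, plus products of $\pi$-averages of monomials in the lower derivatives, of total degree at most $j$. The chain rule and H\"older's inequality thus give
\[|Y^{n+1,j}|\leq\Pi_n\Big(|Y^{n,j}|+C_j+C_j\sum_{1\leq l<j}|Y^{n,l}|^j\Big),\qquad Y^{0,j}=0 .\]
By \eqref{eq:contr} and induction on $j$, the norms $\|Y^{n,j}\|_{n,r}$ are bounded uniformly in $n$ and in $\la\in I$, for all $j$ and $r$.

The $j$th derivative of $\beta^{[n]}$ is $\la^{-j}\beta^{[n]}$ times a polynomial in the $Y^{n,l}$, so all its moments are bounded. Integrating over $I$ the bounds for the orders up to $j+1$, we get $\sup_n\Es\|\beta^{[n]}\|^r_{C^j(I)}\leq C$. Fatou's lemma and the Arzel\`a--Ascoli theorem give $(ii)$. They also show that a.s.\ $\beta^{[n]}\to\beta$ in $C^1(I)$ along a subsequence.

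$(iii)$ Differentiating \eqref{eq:rec} gives
\begin{equation}\label{eq:dot}
\dot\beta=\frac{S+\la\dot S}{(\la+S)^2},\qquad \beta+a\dot\beta=\frac{S(a+S)+\la\hS}{(\la+S)^2}.
\end{equation}
The same relations link successive convergents, for which $a+S\geq0$. Both signs follow by induction on $n$, and pass to the limit.
\end{proof}

For $\la$ close to or below $1$, the denominator $\Delta$ can be small, and we also need negative moments of $\beta$.

\begin{defi}
Let $I=[\la_-,\la_+]$ with $0<\la_-<1<\la_+\leq3$, and let $B>1$. An offspring law is said to be \emph{$(I,B)$-tame} if
\[\lc\leq\la_-^2/2\qquad\text{and}\qquad\la_+\,\Es[K^{-100}]^{1/100}\leq1-1/B .\]
\end{defi}
By Jensen's inequality, this implies $I\subset(\lc,m)$. We write $R:=1/\beta$ and $\|\cdot\|:=\|\cdot\|_{C^2(I)}$. A bar denotes the average over the $K$ children of the root, so that $S=K\bar\beta$. We set $Z:=\bar R(\la_+)+\|\bar\beta\|$.

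\begin{lem}\label{lem:tame} For an $(I,B)$-tame law, with constants depending only on $I$ and $B$:
\begin{itemize}
\item[$(i)$] $\Es[R(\la_+)^{100}]\leq B^{100}$ and $\Es[Z^{100}\,|\,K]\leq C$;
\item[$(ii)$] $\|\alpha\|\leq CZ^5/K$, and $\|1/(a+S)\|\leq CZ^5/K$ on $\{K\geq2\}$;
\item[$(iii)$] $\Es[\sup_I(u^2+\dot u^2)]\leq C$, and $\dot u=\hS/(a+S)^2$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ The inequality between arithmetic and harmonic means gives $1/\bar\beta\leq\bar R$, hence
\begin{equation}\label{eq:R}
R=1+\la/S\leq1+(\la/K)\bar R .
\end{equation}
The same holds for the convergents. By Minkowski's inequality and induction, the $L^{100}$ norm of $1/\beta^{[n]}(\la_+)$ is at most $B$, and the first bound follows.

Next we check \eqref{eq:rho} with $\rho=3/4$ and $r_0=r_0(I,B)\geq2$. The event $K=1$ contributes at most $1/2$. Given $K=k\geq2$, the expectation in \eqref{eq:rho} is at most $9kB^2/(k-1)^2$, which is below $\la_-/4$ for $k>k_0(I,B)$. For $2\leq k\leq k_0$ and any $\epsilon>0$, it is at most $k_0(B\epsilon+(1+\epsilon/3)^{-r_0})$, which is below $\la_-/4$ for $\epsilon$ small and $r_0$ large. Lemma \ref{lem:reg} and Jensen's inequality now give the bound on $Z$.

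$(ii)$ On $I$ we have $S\geq K/Z$, while $|S'|$ and $|S''|$ are at most $KZ$. It remains to use $\la+S\geq S$ and Lemma \ref{lem:pipe}$(i)$.

$(iii)$ The formula for $\dot u$ is a direct computation. On $\{K\geq2\}$, the function $u=1-a/(a+S)$ satisfies $\|u\|\leq CZ^5$. We conclude by Lemma \ref{lem:pipe}$(ii)$, since $\Es[(1+L)^2\la_-^{-2L}]\leq C$.
\end{proof}

\subsection{An exact formula}

For a random variable $X$, write $\br X:=\E[X/\Delta^2]$. Here the trees are not conditioned.

\begin{pro}\label{pro:der} Let either $I=(1,m)$ and the law be arbitrary, or the law be $(I,B)$-tame. Then $v$ is $C^1$ on $I$, and on this interval
\begin{align}
-D\,V'&=\br{(2\beta_0-V)\hS+\beta_0^2\dot S},\label{eq:der}\\
\la\br{\beta_0^2\dot S}&=\br{\alpha_0\beta_0S}.\label{eq:id}
\end{align}
\end{pro}
\begin{proof}
We may differentiate $N$ and $D$ under the expectation. On compact subsets of $(1,m)$, all the integrands below are at most $C(1+\dot\beta_0+\dot S)$, and Lemma \ref{lem:reg} applies since $m<\infty$. In the tame case, when both trees are infinite, they are at most $C(1+\dot\beta_0+Z^2)R_0(\la_+)$, because $\Delta\geq\max(S,\beta_0)$ and $\dot S/S\leq Z^2$. When $T_0$ is finite, $S/\Delta=u$, and Lemma \ref{lem:tame}$(iii)$ applies.

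Since $\Delta'=1-\dot\beta_0-\dot S$, we get
\[-D'=\br{\hS+\beta_0\dot S-\dot\beta_0S},\qquad -N'=\br{\beta_0S+\dot\beta_0S(a+S)+\beta_0\dot S(a+\beta_0)}.\]
The node symmetry gives
\begin{equation}\label{eq:I1}
\br{\dot\beta_0S}=\br{\beta_0\dot S}.
\end{equation}
The edge symmetry gives $\E[\dot\beta_0\beta^j\Gamma^2]=\E[\beta_0^j\dot\beta\,\Gamma^2]$ for $j=1,2$. By \eqref{eq:edge} and \eqref{eq:dot}, these two equalities read
\[\br{\dot\beta_0S(\la+S)}=\br{\beta_0(S+\la\dot S)},\qquad\br{\dot\beta_0S^2}=\br{\beta_0^2(S+\la\dot S)}.\]
With \eqref{eq:I1}, the first becomes $\br{\dot\beta_0S^2}=\br{\beta_0S}$, and then the second becomes \eqref{eq:id}. Substituting, we obtain
\[-D'=\br{\hS},\qquad -N'=\br{2\beta_0\hS+\beta_0^2\dot S}.\]
Formula \eqref{eq:der} follows from $DV'=N'-VD'$.
\end{proof}

Any multiple of \eqref{eq:id} can be added to \eqref{eq:der}. For the right multiple, the integrand can be bounded from below pointwise.

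\begin{proof}[Proof of Theorem \ref{theo:A}$(i)$]
Let $\la\geq\la_*:=1+\sqrt2$. On $\{S>0\}$, set $x:=a+S$ and $z:=\la\dot S/S\geq0$.

\smallskip\noindent\emph{(a) Two bounds on $z$.} By \eqref{eq:dot}, $\la\dot\beta=\alpha\beta(1+z)\geq\beta(1-\beta)$. Sum this over the children and use $\beta_i\leq S$: we get $z\geq1-S$. As $\alpha S=\la\beta$, it follows that $\la\dot\beta\geq\alpha\beta(2-S)=\beta(2-(2+\la)\beta)$. Summing over the children again, we arrive at
\begin{equation}\label{eq:z}
z\geq\max\{1-S,\ 2-(2+\la)S\}.
\end{equation}

\noindent\emph{(b) Reduction to a pointwise inequality.} By \eqref{eq:cheb}, independence and $\Delta=x+\beta_0$,
\[V\br{\hS}<\E[\beta_0]\,\E[\hS/x^2]=\br{\beta_0(1+\beta_0/x)^2\hS}.\]
Add the quantity $\br{\la\beta_0^2\dot S-\alpha_0\beta_0S}=0$ to \eqref{eq:der}. This gives $-DV'>\br{\beta_0S\,Q(\beta_0)}$, where
\[Q(t):=\Big(2-\Big(1+\frac tx\Big)^2\Big)\Big(1+\frac{az}\la\Big)+\frac{\la+1}\la\,tz-(1-t).\]
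The function $Q$ is concave, and $Q(0)=az/\la\geq0$. It therefore suffices to prove $Q(1)\geq0$, that is
\begin{equation}\label{eq:goal}
\varphi(x)(\la+az)\leq(\la+1)z,\qquad\text{where }\varphi(x):=(1+1/x)^2-2 .
\end{equation}

\noindent\emph{(c) Proof of \eqref{eq:goal}.} The function $\varphi$ is convex and decreasing, with $\varphi(\la_*)=0$ and $\varphi(\sqrt2)=\sqrt2-1/2<0.92$. So \eqref{eq:goal} holds if $x\geq\la_*$. Otherwise, write $x=\la_*+e-y$, with $e:=\la-\la_*$ and $y:=1-S$. Then $0\leq e<y<1$, and
\[\varphi(x)\leq0.92\,(y-e)\leq0.92\,y\,(1-e),\qquad \la+az\leq(1+e)(\la_*+\sqrt2\,z).\]
Since $z\geq y>0$ by \eqref{eq:z}, it is enough to check that
\[0.92\,\big(\la_*\,y/z+\sqrt2\,y\big)\leq2+\sqrt2=3.414\ldots\]
If $y\leq0.9$, the left-hand side is at most $0.92\,(\la_*+0.9\sqrt2)<3.40$. If $y>0.9$, then $S<0.1$ and $\la<3.5$, so that $z\geq1.45$ by \eqref{eq:z}, and the left-hand side is smaller than $3$.
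\end{proof}

\section{Unimodality of the speed}\label{sec:uni}

We show that every critical point of $F$ is a strict local minimum. Three regimes are treated in turn: the bias is small, the backbone has large degrees, or leaves are rare. The next lemma will show that they cover all cases when $\lc$ is small. It uses the fact that $(g_k)$ is a mixture of binomial laws.

\begin{lem}\label{lem:bin} For all $q_0,\epsilon>0$ and $k_0\geq1$, there is a constant $C$ such that every offspring law with $q\geq q_0$ satisfies $\Ps(K\leq k_0)\leq C\lc+\epsilon\delta$.
\end{lem}
\begin{proof}
Let $b_n(k):=\binom nk(1-q)^kq^{n-k}$, so that for $k\leq n$,
\[\frac{b_n(k+1)}{b_n(k)}=\frac{(n-k)(1-q)}{(k+1)q}.\]
Take $\ell\geq2k_0$. If $n(1-q)>\ell$, this ratio is at least $\ell/(2k_0+2)$ for $k\leq k_0$. For $\ell=\ell(\epsilon,k_0)$ large, we then have $\sum_{k=1}^{k_0}b_n(k)\leq\epsilon\,b_n(k_0+1)/(k_0+1)$. If $n(1-q)\leq\ell$, the ratio is at most $\ell/q_0$, so that $\sum_{k=1}^{k_0}b_n(k)\leq Cb_n(1)$. Summing over $n$ in \eqref{eq:g} gives the result.
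\end{proof}

\subsection{Small values of the bias}

\begin{pro}\label{pro:small} For every offspring law, $F$ is analytic on $(\lc,1/8)$. There is a universal $\la_1\in(0,1/16]$ such that, if $\lc<\la\leq\la_1$ and $F'(\la)=0$, then $F''(\la)>0$.
\end{pro}
\begin{proof}
All the constants in this proof are universal.

\smallskip\noindent\emph{(a) Expansions.} Let $\la$ be complex, with $|\la|<1/8$, and work under $\Ps$. By \eqref{eq:rec} and induction, the convergents satisfy $|\alpha^{[n]}|\leq2|\la|/K\leq1/4$. By Vitali's theorem, $\alpha$ extends holomorphically to this disk with the same bound. Then \eqref{eq:rec} and \eqref{eq:edge} give
\[\alpha=\frac\la K\,(1+O(\la)),\qquad\Gamma=1+\frac{\la}{KK_0}\,(1+O(\la)).\]
Taking expectations,
\[D_*=1-(\delta-\delta^2)\la+O(\delta\la^2),\qquad N_*=1-(2\delta-\delta^2)\la+O(\delta\la^2).\]
On $\{K\geq2\}$ we have $|a+S|\geq3K/4-9/8\geq3K/16$, hence $u=1+O(1/K)$. Thus $D_*$, $N_*$ and $W$ are holomorphic in the disk, and $F$ is analytic on $(\lc,1/8)$. By Cauchy's estimates, for $|\la|\leq1/16$, the expansions can be differentiated, and $D_*''$, $N_*''$, $W'$, $W''$ are $O(\delta)$.

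\smallskip\noindent\emph{(b) The first derivative.} From now on $\lc<\la\leq1/16$. We have $u\geq1$, so that $1-\la\leq W\leq2$. By Lemma \ref{lem:pipe},
\[\frac{U'}U=\frac{W'}W-\omega,\qquad\text{where }\omega:=\frac{\lc}{\la(\la-\lc)}.\]
Since $N_*F'=D_*'+\theta U'-FN_*'$ and $F=(1+\theta U)(1+O(\la))$, we get
\begin{equation}\label{eq:F1}
N_*F'=\delta+\theta U\Big(2\delta-\delta^2+\frac{W'}W-\omega\Big)+O\big(\la\delta(1+\theta U)\big).
\end{equation}
On $\{K\geq2\}$ we have $0\leq\hS\leq K$ and $a+S\geq(1-\la)(K-1)$, so that
\[0\leq\dot u\leq\frac{K}{(1-\la)^2(K-1)^2}.\]
The ratio $k/(k-1)^2$ is at most $2$ for $k\geq2$, and at most $5/(4k)$ for $k\geq10$. With $\gamma:=\Ps(K\leq9)\leq9\delta$, this gives
\[0\leq-W'/W\leq5\delta/4+2\gamma+O(\la\delta).\]
Also $2\delta-\delta^2\geq(3-\la)\delta/2$. So if $\la$ is small enough and $F'(\la)=0$, then \eqref{eq:F1} implies
\begin{equation}\label{eq:crit}
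\delta(1+\theta U)/5\leq\theta U(2\gamma+\omega).
\end{equation}
We claim that $2\gamma\,\theta U\leq\delta(1+\theta U)/10+C\,\theta U\omega$. There are three cases.
\begin{itemize}
\item If $\la\leq2\lc$, then $\omega\geq1\geq\gamma$.
\item If $\la>2\lc$ and $\theta\leq1/720$, then $U\leq4$, so that $2\gamma\,\theta U\leq\delta/10$.
\item If $\theta>1/720$, Lemma \ref{lem:bin} gives $\gamma\leq\delta/20+C\lc$, and $\lc\leq\omega$.
\end{itemize}
The claim and \eqref{eq:crit} show that $\theta U\omega\geq c\,\delta(1+\theta U)$ at a critical point.

\smallskip\noindent\emph{(c) The second derivative.} The function $U$ is the product of the two non-increasing functions $\la/(\la-\lc)$ and $W$. Hence
\[\frac{U''}U\geq\frac{2\omega}{\la-\lc}+\frac{W''}W\geq\frac{2\omega}\la-C\delta .\]
At a critical point, it follows that
\[N_*F''=D_*''+\theta U''-FN_*''\geq\delta(1+\theta U)(2c/\la-C),\]
which is positive for $\la$ small enough.
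\end{proof}

\subsection{Backbones with large degrees}

\begin{pro}\label{pro:large} Let $\la_-\in(0,1)$ and $I=[\la_-,3]$. There is $\delta_0\in(0,1/3)$, depending only on $\la_-$, such that for every law with $\delta\leq\delta_0$, the function $F$ is $C^2$ on $I$ and the following holds.
\begin{itemize}
\item[$(i)$] In $C^1(I)$, with a constant depending only on $\la_-$,
\[(1-q)F'=\sum_{k\geq1}g_k\psi_k+O(\delta^{3/2}),\qquad\psi_k(\la):=\frac{(1+q)\,k}{(\la+k)^2}-\frac{q\,k}{(\la+k-1)^2}.\]
\item[$(ii)$] With $\kappa:=\log(1+1/q)$, we have $F''+\kappa F'>0$ on $I$.
\end{itemize}
\end{pro}
\begin{proof}
$(i)$ Since $\lc\leq\delta$ and $\Es[K^{-100}]\leq\delta$, the law is $(I,2)$-tame for $\delta$ small. We use Lemma \ref{lem:tame} throughout, and all error terms are understood in $C^2(I)$. We have the identities
\[\alpha-\frac\la{\la+K}=\frac{K}{\la+K}\,\alpha\,\bar\alpha,\qquad u-\frac K{a+K}=-\frac{aK}{a+K}\,\frac{\bar\alpha}{a+S}.\]
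The norm of the first difference, and that of the second on $\{K\geq2\}$, are at most $CZ^5\|\bar\alpha\|/K$. Moreover $\Es[\|\bar\alpha\|^2\,|\,K]\leq\Es\|\alpha\|^2\leq C\delta$. By the Cauchy--Schwarz inequality given $K$,
\[\Es\alpha=A+O(\delta^{3/2}),\qquad W=\Es\Big[\frac K{a+K}\,;K\geq2\Big]+O(\delta^{3/2}),\]
where $A:=\Es[\la/(\la+K)]=O(\delta)$. In particular $W=1+O(\delta)$, and
\[U=W+\frac{\lc W}{\la-\lc}=W+\frac{g_1}\la+O(\delta^2)=\Es\Big[\frac K{a+K}\Big]+O(\delta^{3/2}).\]

Next, $\Gamma=1+\alpha_0/\Delta\leq1+R_0\leq CZ_0$, so that $\|\Gamma\|\leq CZ^{10}Z_0^{13}$ by \eqref{eq:edge}. Since $\Gamma-1=\alpha\alpha_0\Gamma/\la$, both $\|\beta(\Gamma-1)\|$ and $\|\beta\beta_0(\Gamma-1)\|$ are at most $C(ZZ_0)^{25}/(KK_0)$, which has expectation $O(\delta^2)$. Therefore
\[D_*=1-A+O(\delta^{3/2}),\qquad N_*=1-2A+O(\delta^{3/2}).\]
We insert these expansions in \eqref{eq:VF}:
\[(1-q)F=\frac{(1-q)D_*+qU}{N_*}=1-q+(1+q)A+q\,\Es\Big[\frac K{a+K}\Big]+O(\delta^{3/2}).\]
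Differentiating gives $(i)$.

$(ii)$ Write $\psi_k(\la)=k\int_0^\infty te^{-(\la+k)t}(1+q-qe^t)\,dt$. Then
\[\psi_k'+\kappa\psi_k=k\int_0^\infty te^{-(\la+k)t}\,(\kappa-t)\,(1+q-qe^t)\,dt .\]
The last two factors both change sign at $t=\kappa$, so the integrand is non-negative. As $\kappa\geq\log2$, their product is at least $(\kappa/4)(1/3)$ for $t\leq1/2$. Hence $\psi_k'+\kappa\psi_k\geq c\kappa/k$ on $I$, for all $k\geq1$. By $(i)$,
\[(1-q)(F''+\kappa F')\geq\kappa\,(c\delta-C\delta^{3/2}),\]
which is positive for $\delta$ small.
\end{proof}

\subsection{Trees with few leaves}

We return to the unconditioned law and to \eqref{eq:der}, which we write as
\begin{equation}\label{eq:derh}
-DV'=\E\big[\hS\,h(a+S)\,;S>0\big]+\br{\beta_0^2\dot S},\qquad h(x):=\E\Big[\frac{2\beta-V}{(x+\beta)^2}\Big].
\end{equation}
By \eqref{eq:id} and $\Delta\leq\la+S$, the last term satisfies
\begin{equation}\label{eq:gain}
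\br{\beta_0^2\dot S}\geq\big(\E[\alpha\beta]/\la\big)^2>0 .
\end{equation}

\begin{lem}\label{lem:h} There is a universal $\eta\in(0,1/2)$ such that, if $q\leq\eta$ and $\lc\leq\eta$, then $h(x)\geq0$ for all $\la\in(\lc,m)$ and all $x\geq\max(1-\eta,a)$.
\end{lem}
\begin{proof}
Let $b:=\E\beta$ and $w:=\E[\beta^2]/b\in[b,1]$. The two functions of $t$
\[\frac1{(x+t)^2}\qquad\text{and}\qquad\frac1t\Big(\frac1{x^2}-\frac1{(x+t)^2}\Big)=\frac1{x^2(x+t)}+\frac1{x(x+t)^2}\]
are convex. Jensen's inequality for the size-biased law of $\beta$, whose mean is $w$, gives
\begin{equation}\label{eq:jen}
\E\Big[\frac\beta{(x+\beta)^2}\Big]\geq\frac b{(x+w)^2},\qquad\E\Big[\frac1{(x+\beta)^2}\Big]\leq\frac{1-b/w}{x^2}+\frac{b/w}{(x+w)^2}.
\end{equation}
Since $V\leq b$, we have $h(x)\geq0$ as soon as
\begin{equation}\label{eq:suff}
(w-b)\,\frac{2x+w}{x^2}\leq1 .
\end{equation}
With $x_0:=\max(1,a)$, the hypothesis on $x$ gives $(2x+w)/x^2\leq(2+w)/((1-\eta)^2x_0)$. It remains to bound $w-b$.

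If $\la\leq1/2$, then $\beta\in[1/2,1]$ on survival. Hence $w-b\leq q+\mathrm{Var}^*(\beta)/\Es\beta\leq\eta+1/8$, and \eqref{eq:suff} holds for $\eta$ small.

Assume now that $\la>1/2$. We have $\la(\la+S)\leq(\la+\beta_1)(\la+S-\beta_1)$, and given $\nu\geq2$ the two factors on the right are independent. Using also the first inequality of \eqref{eq:jen}, we get
\begin{align*}
b(1-w)=\E[\alpha\beta]&\geq2\la\,\E\Big[\frac{\beta_1}{(\la+S)^2}\,;\nu\geq2\Big]\\
&\geq2\la\,\E\Big[\frac\beta{(\la+\beta)^2}\Big]\,\E[\alpha^2;\nu\geq2]\geq\frac{2\la b}{(\la+w)^2}\,\E[\alpha^2;\nu\geq2].
\end{align*}
Now $\P(\nu\leq1)\leq q+\lc\leq2\eta$, and $\E[\alpha^2]=(1-w)^2+(w-b)(2-w)$. Therefore
\[(w-b)(2-w)\leq(1-w)\Big(\frac\la2-1+2w+\frac{w^2}{2\la}\Big)+2\eta .\]
Let $P:=2w+w^2/4$. For $\la\in[1/2,2]$ the large parenthesis is at most $P$, by convexity in $\la$. For $\la\geq2$ it is at most $P+(\la-2)/2$. In both cases it is at most $x_0\max(P,1/2)$. So the left-hand side of \eqref{eq:suff} is at most
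\[\frac{G(w)+6\eta}{(1-\eta)^2},\qquad\text{where }G(w):=\frac{(1-w)(2+w)}{2-w}\,\max(P,1/2).\]
The continuous function $G$ is strictly smaller than $1$ on $[0,1]$, because $(1-w)(2+w)\leq2-w$ and
\[4(2-w)-4(1-w)(2+w)P=(3w-2)^2(w+2)+w^4>0 .\]
Hence \eqref{eq:suff} holds for $\eta$ small.
\end{proof}

\begin{pro}\label{pro:few} Let $\la_-\in(0,1)$ and $\delta_0>0$. There is $\varepsilon\in(0,\la_-)$ such that, for every law with $q\leq\eta$, $\delta\geq\delta_0$ and $\lc\leq\varepsilon$, the speed is $C^1$ on $[\la_-,m)$ and $v'<0$ there.
\end{pro}
\begin{proof}
We take $\varepsilon\leq\eta$. If $\la\geq2-\eta$, then $a+S\geq\max(1-\eta,a)$, and the result follows from \eqref{eq:derh}, \eqref{eq:gain} and Lemma \ref{lem:h}.

Let $\la\in I:=[\la_-,2-\eta]$. Since $\Es[K^{-100}]\leq\lc+2^{-100}$, the law is $(I,B)$-tame with $B=4/\eta$ when $\varepsilon$ is small. We have $h(x)\geq-1/x^2$ for all $x>0$. So \eqref{eq:derh}, \eqref{eq:gain}, Lemma \ref{lem:h} and Lemma \ref{lem:tame}$(iii)$ give
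\begin{equation}\label{eq:two}
-DV'\geq\big(\E[\alpha\beta]/\la\big)^2-\Es[\dot u\,;a+S<1-\eta]\geq\big(\E[\alpha\beta]/\la\big)^2-C\,\Ps(a+S<1-\eta)^{1/2}.
\end{equation}
For the first term, $\la+S\leq3K$ and $\Es\beta\geq1/B$ give
\[\E[\alpha\beta]/\la=(1-q)\,\Es[S/(\la+S)^2]\geq\delta_0/(18B).\]

For the second term, we compare with the binary tree. Let $R_{\sf bin}:=1/(1-\la/2)$, which satisfies $R_{\sf bin}=1+(\la/2)R_{\sf bin}$, and let $y:=\Es[(R-R_{\sf bin})_+]\leq B$. Using \eqref{eq:R} separately on $\{K\geq2\}$ and on $\{K=1\}$, we get $y\leq(\la/2)\,y+2B\lc$. Hence
\[\Es[(1-\la/2-\beta)_+]\leq y\leq C\lc .\]
If $K\geq2$ and $a+S<1-\eta$, then $\beta_1$ or $\beta_2$ is smaller than $1-\la/2-\eta/2$. By Markov's inequality, $\Ps(a+S<1-\eta)\leq C\lc$. The right-hand side of \eqref{eq:two} is therefore positive for $\varepsilon$ small.
\end{proof}

\subsection{Assembling the three regimes}

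\begin{proof}[Proof of Theorem \ref{theo:B}]
$(i)$ Let $\la_1$ be given by Proposition \ref{pro:small}. Let $\delta_0$, and then $\varepsilon$, be given by Propositions \ref{pro:large} and \ref{pro:few} with $\la_-=\la_1$. If $q>\eta$, then Lemma \ref{lem:bin}, with $k_0=\lceil4/\delta_0\rceil$, gives
\[\delta\leq1/k_0+\Ps(K\leq k_0)\leq\delta_0/4+\delta/2+C\lc .\]
We can thus choose $\varepsilon_0\leq\varepsilon$ such that $\lc\leq\varepsilon_0$ and $q>\eta$ imply $\delta\leq\delta_0$. Consider a law with $\lc\leq\varepsilon_0$.
\begin{itemize}
\item If $\delta\leq\delta_0$, then $m\geq1/\delta>3$. By Propositions \ref{pro:small} and \ref{pro:large}, $F''>0$ at every critical point in $(\lc,3]$. By Theorem \ref{theo:A}$(i)$, $F'>0$ on $[1+\sqrt2,m)$.
\item If $\delta>\delta_0$, then $q\leq\eta$. By Proposition \ref{pro:small}, $F''>0$ at every critical point in $(\lc,\la_1]$. By Proposition \ref{pro:few}, $F'>0$ on $[\la_1,m)$.
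\end{itemize}
In both cases $F$ is $C^1$ on $(\lc,m)$, and each of its critical points is a strict local minimum. Two such points would be separated by a local maximum, so there is at most one. There is at least one, because $F'>0$ near $m$, while $F\geq\theta U\to\infty$ as $\la\downarrow\lc$. Call it $\lo$. Then $F'<0$ before $\lo$ and $F'>0$ after it.

$(ii)$ Note that $W(0)=\Es[K/(K-1)\,;K\geq2]\in[1-\lc,2]$. Fix $t>0$, and take
\[\la=\lc+t\,\big(q\lc W(0)/\delta\big)^{1/2}.\]
Since $\lc\leq\delta$, we have $\la\to0$. By Lemma \ref{lem:pipe}, $\theta U=O(q+\sqrt{q\lc\delta})\to0$, and
\[\theta U\omega=\frac{\theta\lc W(\la)}{(\la-\lc)^2}\sim\frac\delta{t^2}.\]
So \eqref{eq:F1} becomes $N_*F'=\delta\,(1-t^{-2}+o(1))$. By $(i)$, we eventually have $\la<\lo$ if $t<1$, and $\la>\lo$ if $t>1$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[Leaves, pipes and hubs: proof of Theorem \ref{theo:A}$(ii)$]\label{ex:hub}
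Fix $s\in(0,1)$, and for large $n$ take
\[p_0=(1-n^{-1/2})\,s,\qquad p_1=n^{-1/2},\qquad p_n=(1-n^{-1/2})(1-s).\]
The extinction probability is the smallest root in $[0,1]$ of $q=s+(1-s)q^n$, so that $q\to s$. Then $g_1=\lc\sim n^{-1/2}$, while $\sum_{k\geq2}g_k/k=O(1/n)$ by \eqref{eq:g}. Hence $\delta\sim n^{-1/2}$. Since $\psi_k=O(1/k)$, Proposition \ref{pro:large} gives, for each fixed $\la\in(0,3]$,
\[\sqrt n\,(1-q)F'(\la)\longrightarrow\frac{1+s}{(\la+1)^2}-\frac s{\la^2}.\]
The limit is negative exactly when $\la$ is smaller than
\[\la(s):=\frac1{\sqrt{1+1/s}-1}.\]
The map $s\mapsto\la(s)$ is an increasing bijection from $(0,1)$ onto $(0,1+\sqrt2)$. Given $\la<1+\sqrt2$, we therefore have $v'(\la)>0$ for $s$ close to $1$ and $n$ large. This proves Theorem \ref{theo:A}$(ii)$.

Moreover Theorem \ref{theo:B} applies for large $n$, and $\lo\to\la(s)$. For $s>1/3$ and $n$ large, the fastest walk has $\la>1$: it is biased towards the root.
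\end{exa}

\begin{exa}[Percolation on a regular tree]
Keep each edge of the $d$-ary tree, $d\geq2$, with probability $p\in(1/d,1)$. Then $f(s)=(1-p+ps)^d$ and $m=dp$. For $m\geq2$ we have $f(1/2)\leq e^{-m/2}<1/2$, so that $q\leq1/2$ and $\lc\leq me^{-m/4}$. The speed on the infinite cluster is thus unimodal as soon as $dp$ exceeds a universal constant.

It is also unimodal for each fixed $d$ when $p$ is close to $1$. In this limit $q\sim(1-p)^d$ and $\lc\sim d(1-p)^{d-1}$, and Theorem \ref{theo:B}$(ii)$ gives
\[\lo-\lc\sim\sqrt{\frac{d^3}{d-1}}\,(1-p)^{d-1/2}.\]
In particular $\lo/\lc\to1$.
\end{exa}

\begin{exa}[Poisson and geometric trees with a large mean]
For the Poisson law, $\lc=mq\to0$ and $\delta\sim1/m$ as $m\to\infty$. The speed is unimodal for large $m$, and $\lo\sim2\lc$.

For the geometric law on $\{0,1,\dots\}$, we have $q=\lc=1/m$ and $\delta=(\log m)/(m-1)$. The speed is again unimodal for large $m$, but now $\lo\sim(m\log m)^{-1/2}$, which is much larger than $\lc$.
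\end{exa}

\begin{thebibliography}{99}

\bibitem{A13} E.~A\"{\i}d\'ekon. Monotonicity for $\lambda\leq1/2$. Unpublished note, 2013.

\bibitem{A14} E.~A\"{\i}d\'ekon. Speed of the biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields}, 159(3-4):597--617, 2014.

\bibitem{BD} M.~Barma and D.~Dhar. Directed diffusion in a percolation network. \emph{J. Phys. C}, 16:1451--1458, 1983.

\bibitem{BF} G.~Ben Arous and A.~Fribergh. Biased random walks on random graphs. In \emph{Probability and statistical physics in St.~Petersburg}, volume 91 of \emph{Proc. Sympos. Pure Math.}, pages 99--153. Amer. Math. Soc., 2016.

\bibitem{BFS} G.~Ben Arous, A.~Fribergh, and V.~Sidoravicius. Lyons--Pemantle--Peres monotonicity problem for high biases. \emph{Comm. Pure Appl. Math.}, 67(4):519--530, 2014.

\bibitem{BT} A.~Bowditch and Y.~Tokushige. Differentiability of the speed of biased random walks on Galton--Watson trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 17, 2020.

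\bibitem{FM} L.~Fredes and J.-F.~Marckert. Markov chains on trees: almost lower and upper directed cases. arXiv:2411.07158, 2024.

\bibitem{L90} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18(3):931--958, 1990.

\bibitem{LPP96} R.~Lyons, R.~Pemantle, and Y.~Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields}, 106(2):249--264, 1996.

\bibitem{LPP97} R.~Lyons, R.~Pemantle, and Y.~Peres. Unsolved problems concerning random walks on trees. In \emph{Classical and modern branching processes}, volume 84 of \emph{IMA Vol. Math. Appl.}, pages 223--237. Springer, 1997.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on trees and networks}. Cambridge University Press, 2016.

\bibitem{MK} M.~Mandarapu and S.~Kunkunuru. A computer-assisted proof of speed monotonicity for the biased random walk on a Galton--Watson tree beyond the known range. arXiv:2609.29894, 2026.

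\bibitem{Sch} F.~Schwarzfischer. A proof of the Lyons--Pemantle--Peres monotonicity conjecture for high offspring laws. arXiv:2611.25882, 2026.

\bibitem{SWX} H.~Song, L.~Wang, and K.~Xiang. The speed of a biased walk on a Galton--Watson tree without leaves is monotonic for low values of bias. \emph{J. Appl. Probab.}, 2025.

\end{thebibliography}

\newpage
\tableofcontents
\end{document}
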